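\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bx}{{\bf x}}
\newcommand{\ba}{{\bf a}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{On the signatures of graphs: a proof of the Ma--Yang--Li conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The signature of a graph is the number of its positive adjacency eigenvalues minus the number of its negative ones. Ma, Yang, and Li conjectured in 2013 that the signature lies between $-c_3$ and $c_5$, where $c_3$ and $c_5$ count the cycles of length $3$ and $1$ modulo $4$, respectively. We prove this conjecture. We show that each count can be replaced by the least number of vertices meeting all the cycles counted, and that the result extends to every real symmetric matrix with zero diagonal. The proof uses a classification of the $3$-connected signed graphs whose odd cycles all have the same signature. We also improve a bound on inertia in terms of the matching number, and we compare the positive and negative $p$-energies of graphs whose odd cycle lengths all agree modulo $4$.
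\end{abstract}

\section{Introduction}\label{sintro}

The \emph{inertia} $(n_+,n_0,n_-)$ of a real symmetric matrix $A$ records how many of its eigenvalues are positive, zero, and negative, and the \emph{signature} of $A$ is $\sig(A)=n_+-n_-$. The inertia and signature of a graph $G$ are those of its adjacency matrix $\A(G)$. A bipartite graph has signature $0$, while an odd cycle has signature $1$ or $-1$ according as its length is $1$ or $3$ modulo $4$. Let $c_5(G)$ and $c_3(G)$ be the numbers of cycles of these two kinds in $G$. Ma, Yang, and Li \cite{MYL13} conjectured that every graph satisfies
\begin{equation}\label{eq:MYL}
-c_3(G)\le \sig(G)\le c_5(G).
\end{equation}
In particular, a graph with more positive than negative eigenvalues should contain a cycle of length $1$ modulo~$4$.

In \cite{MYL13} the conjecture is verified for trees, unicyclic graphs, and bicyclic graphs, and the weaker bound $|\sig(G)|\le c_3(G)+c_5(G)$ is proved for all graphs. Equality in that bound is studied in \cite{MWT16}. Wang and Fan \cite{WF14} proved \eqref{eq:MYL} for line graphs and powers of trees. The general statement is recorded as a conjecture in the recent paper \cite{AEKPT26}, and to our knowledge it has remained open.

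One step of our proof resembles the method by which Aalipour et al.\ \cite[Section 5]{A+16} find the inertias of the distance matrices of barbell graphs, following the treatment of trees in \cite{GP71}. When a vertex is added to a nonsingular matrix, interlacing fixes the signs of all eigenvalues but one, and a determinant gives the remaining sign. We apply this standard fact to a smallest counterexample, where minimality takes the place of an explicit determinant formula. Section \ref{scycles} sets it up for matrices with entries of either sign, a generality that our induction needs.

In Section \ref{scoherent} we show that only two nonbipartite $3$-connected graphs can be signed so that all their odd cycles have the same signature: $K_4$ and the Petersen graph (Theorem \ref{thm:class}). In Section \ref{ssig} we show that a smallest counterexample to the matrix form of the conjecture would be such a graph and would have odd order. This proves \eqref{eq:MYL} in the stronger form
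\[-\tau_3(G)\le \sig(G)\le \tau_5(G),\]
where $\tau_5(G)$ and $\tau_3(G)$ are the least numbers of vertices that meet all cycles of length $1$ and $3$ modulo $4$, respectively (Corollary \ref{cor:MYL}).

Section \ref{sapp} contains two applications. The first sharpens a bound of Fan and Wang \cite{FW17} on inertia in terms of the matching number. The second extends a theorem of Ning and Zeng \cite{NZ26} on the square energies of unicyclic graphs to all nonbipartite graphs whose odd cycle lengths agree modulo $4$, and to a range of exponents. We finish this introduction with notation.

Graphs are finite and simple, and need not be connected. Cycles need not be induced. The length of a path or cycle $F$ is denoted by $|F|$, and $F$ is called \emph{odd} or \emph{even} according to its length. For disjoint cycles $C$ and $D$, a \emph{$C$--$D$ path} has one end on each and is otherwise disjoint from both. A \emph{fan} from a vertex $z$ to a cycle $C$ not containing $z$ consists of three paths from $z$ to $C$, called \emph{legs}, that meet each other only in $z$ and meet $C$ only in their last vertices. By Menger's theorem, in a $3$-connected graph such a fan always exists, and any two disjoint cycles $C,D$ are joined by three disjoint $C$--$D$ paths.

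The graph $\G(A)$ of a real symmetric matrix $A=[a_{ij}]$ has the indices of $A$ as vertices, with distinct $i$ and $j$ adjacent when $a_{ij}\ne0$. We write $A[X]$ for the principal submatrix indexed by $X$, and $A(v)$ for the one obtained by deleting $v$. The empty matrix has signature $0$. If $A[X]$ is nonsingular, then $A/X$ is its Schur complement in $A$. Finally, $A\preceq B$ means that $B-A$ is positive semidefinite.

\section{Optimistic and pessimistic cycles}\label{scycles}

We first collect some standard facts about inertia; see \cite{HJ13}, and \cite{H68} for the third.

\begin{rem}\label{facts}
Let $A$ and $B$ be real symmetric matrices of the same order.
\begin{enumerate}
\item[(a)] Congruent matrices have the same inertia. In particular, if $A$ has zero diagonal and $\G(A)$ is bipartite, then $A$ is congruent to $-A$, so $\sig(A)=0$.
\item[(b)] By interlacing, passing from $A$ to $A(v)$ lowers each of $n_+$ and $n_-$ by $0$ or $1$. Thus it changes the signature by at most $1$.
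\item[(c)] If $A[X]$ is nonsingular, then $\sig(A)=\sig(A[X])+\sig(A/X)$.
\item[(d)] If $A$ has rank $r$, then it has a nonsingular principal submatrix of order $r$. This submatrix has the same signature as $A$, because its Schur complement is zero.
\item[(e)] If $A\preceq B$, then $\sig(A)\le\sig(B)$.
\end{enumerate}
\end{rem}

The next lemma is the inductive step used in \cite[Section 5]{A+16}.

\begin{lem}\label{lem:step}
If $A$ is real symmetric and $A(v)$ is nonsingular, then
\[\sig(A)=\sig(A(v))+\sgn\frac{\det A}{\det A(v)}.\]
\end{lem}
\begin{proof}
By interlacing, $A$ has at least as many positive eigenvalues as $A(v)$, and at least as many negative ones. This accounts for all eigenvalues of $A$ but one, whose sign is then that of $\det A/\det A(v)$.
\end{proof}

Give each edge $e=ij$ of $\G(A)$ a \emph{label} $\varphi(e)\in\ZZ_4$, equal to $1$ if $a_{ij}>0$ and to $3$ if $a_{ij}<0$. The label $\varphi(F)$ of a path or cycle $F$ is the sum of the labels of its edges. Borrowing a word that is used for distance spectra in \cite{A+16,Az14}, we call a cycle \emph{optimistic} if its label is $1$ and \emph{pessimistic} if its label is $3$. Every odd cycle is of one of these two kinds, and no even cycle is. The following calculation explains the names.

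\begin{prop}\label{prop:cycle}
Suppose that $A$ has zero diagonal and $\G(A)$ is an odd cycle $C$. Then $\sig(A)=1$ if $C$ is optimistic, and $\sig(A)=-1$ if $C$ is pessimistic.
\end{prop}
\begin{proof}
Let $C$ have $2k+1$ edges, of which $h$ carry negative entries. The determinant of $A$ is twice the product of the entries on the edges, so its sign is $(-1)^h$. The graph of $A(v)$ is a path on $2k$ vertices, so $\det A(v)$ has sign $(-1)^k$ and $\sig(A(v))=0$. By Lemma \ref{lem:step}, $\sig(A)=(-1)^{k+h}$, while $\varphi(C)=1+2(k+h)$.
\end{proof}

\begin{rem}\label{scaling}
Let $\Delta$ be an invertible real diagonal matrix. Replacing $A$ by $\Delta A\Delta$ multiplies the product of the entries along any cycle by a positive number. It therefore preserves the labels of all cycles, as well as the signature. Replacing $A$ by $-A$ interchanges optimistic and pessimistic cycles. For $A=\A(G)$, the label of a cycle is its length modulo $4$.
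\end{rem}

\section{Graphs whose odd cycles all have the same label}\label{scoherent}

A graph $G$ is \emph{coherent} if there is a labeling $\varphi:E(G)\to\{1,3\}\subset\ZZ_4$ under which all odd cycles have the same label $r$. Throughout this section $G$ is coherent, and $\varphi$ and $r\in\{1,3\}$ are fixed. Since all edge labels are odd, we have $2\varphi(F)=2|F|$ in $\ZZ_4$ for every path $F$.

\subsection{Parity constraints}

\begin{lem}\label{lem:two}
Let $C$ and $D$ be odd cycles of $G$.
\begin{enumerate}
\item[(a)] If $C$ and $D$ are disjoint, then any two disjoint $C$--$D$ paths have the same parity.
\item[(b)] If $C$ and $D$ have exactly one common vertex $z$, then no edge joins $C-z$ to $D-z$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), let $P$ and $Q$ be the two paths. For (b), suppose that $P$ is such an edge, and let $Q$ be the path of length $0$ at $z$. In either case the ends of $P$ and $Q$ divide each of $C$ and $D$ into an odd arc and an even arc. Each arc of $C$, together with $P$, $Q$, and exactly one arc of $D$, forms an odd cycle, and the two arcs of $C$ require different arcs of $D$. Adding the labels of these two odd cycles gives
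\[2r=\varphi(C)+\varphi(D)+2\varphi(P)+2\varphi(Q)=2r+2(|P|+|Q|).\]
Hence $|P|+|Q|$ is even. This proves (a), and is a contradiction in (b).
\end{proof}

Three vertices of an odd cycle divide it into three arcs, of which either one or all three are odd. In the second case we call the vertices an \emph{odd triple}.

\begin{lem}\label{lem:fan}
A fan to an odd cycle $C$ of $G$ has at least two odd legs if and only if its ends on $C$ form an odd triple.
\end{lem}
\begin{proof}
Let the legs $L_1,L_2,L_3$ end at $x_1,x_2,x_3$. For $\{i,j,k\}=\{1,2,3\}$, let $R_i$ be the arc of $C$ from $x_j$ to $x_k$ that avoids $x_i$, and let $F_i$ be the cycle $L_j\cup L_k\cup R_i$. Write $\ell_i,\rho_i\in\ZZ_2$ for the parities of $L_i$ and $R_i$. Counting edges gives
\begin{equation}\label{eq:faces}
\varphi(F_1)+\varphi(F_2)+\varphi(F_3)=r+2(|L_1|+|L_2|+|L_3|).
\end{equation}
The right side is odd, so either all three of the $F_i$ are odd or exactly one is.

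First assume that all three are odd. The left side of \eqref{eq:faces} is then $3r=r+2$, so $\ell_1+\ell_2+\ell_3=1$. Thus $\rho_i=1+\ell_j+\ell_k=\ell_i$ for each $i$, and the assertion follows.

Now assume that only $F_3$ is odd. For $i=1,2$, replacing $R_i$ in $F_i$ by the complementary arc of $C$ gives an odd cycle. Its label is $\varphi(F_i)+r-2\varphi(R_i)$, so $\varphi(F_i)=2|R_i|$. Now \eqref{eq:faces} yields $\rho_1+\rho_2=\ell_1+\ell_2+\ell_3$. Since $F_1$ and $F_2$ are even, we also have $\rho_1=\ell_2+\ell_3$ and $\rho_2=\ell_1+\ell_3$. It follows that $\ell_3=0$, $\rho_1=\ell_2$, and $\rho_2=\ell_1$. Both conditions in the lemma are therefore equivalent to $\ell_1=\ell_2=1$.
\end{proof}

The extremal choice in the next proof is a familiar one from the theory of nonseparating cycles; see \cite{TT81,T63}.

\begin{lem}\label{lem:even}
If $G$ is $3$-connected, then every even cycle of $G$ meets every odd cycle of $G$.
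\end{lem}
\begin{proof}
Suppose that an odd cycle $C$ is disjoint from some even cycle. Choose a maximal vertex set $K\supseteq V(C)$ such that $G[K]$ is connected and $G-K$ contains an even cycle. Let $N$ be the set of vertices outside $K$ that have a neighbor in $K$. By maximality,
\begin{equation}\label{eq:N}
\text{every even cycle of $G-K$ contains all of $N$.}
\end{equation}
Fix an even cycle $D$ of $G-K$ and a proper coloring $\gamma:V(D)\to\ZZ_2$ of this cycle.

We first show that $|N|\ge3$ and that $\gamma$ is constant on $N$. The first vertex outside $K$ on a $C$--$D$ path belongs to $N\subseteq V(D)$, so it is the end of the path. Take three disjoint $C$--$D$ paths $P_1,P_2,P_3$, with ends $s_1,s_2,s_3\in N$. For each $i$, extending the other two paths along $D$ to $s_i$ gives a fan from $s_i$ to $C$ whose legs have parities
\[|P_j|+\gamma(s_j)+\gamma(s_i),\qquad j=1,2,3.\]
The three fans have the same ends on $C$. If two of the $s_i$ had different colors, then exactly one of the two corresponding fans would have at least two odd legs, contrary to Lemma \ref{lem:fan}. Hence the ends on $D$ of any three disjoint $C$--$D$ paths have the same color.

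Given another vertex $s\in N$, follow a path from $s$ through $K$ toward $C$ until it first meets $C\cup P_1\cup P_2\cup P_3$. If it meets some $P_i$, continue along $P_i$ to $C$ and discard $P_i$; otherwise discard $P_1$. We obtain three disjoint $C$--$D$ paths ending at $s$ and two of the $s_i$. Thus all vertices of $N$ have the same color, which we call black. The other color is white.

Next let $Q$ be a path in $G-K$ that joins two vertices of $D$ and has no other vertex and no edge in $D$. The two cycles that $Q$ forms with arcs of $D$ have the same parity, and they share only two vertices of $D$. By \eqref{eq:N} and $|N|\ge3$, both are odd. This has two consequences. First, every chord of $D$ joins vertices of the same color. Second, $V(G)\setminus K=V(D)$. Indeed, a fan to $D$ from a vertex outside $K\cup V(D)$ avoids $K$, since $N\subseteq V(D)$. For two of its legs, the length plus the color of the end would have the same parity, and these two legs would form a path $Q$ whose two cycles are even.

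The cycle $D$ has at least three black vertices, and hence at least three white ones. A white vertex has degree at least $3$ and no neighbor in $K$, so it lies on a chord of $D$. Let $ab$ be a chord with white ends. Suppose that a chord $cd$ crosses it, so that $a,c,b,d$ are distinct and occur in this cyclic order. The two chords form a cycle with the arcs from $a$ to $c$ and from $b$ to $d$, and another cycle with the remaining two arcs. Both cycles are even, and their only common vertices are $a,b,c,d$. By \eqref{eq:N}, $N\subseteq\{c,d\}$, which is impossible. So no chord crosses $ab$.

Finally, take a white vertex $c\notin\{a,b\}$ and a chord $cd$. Let $R$ and $R'$ be the two arcs of $D$ from $a$ to $b$, with $c$ on $R$. Then $d$ also lies on $R$. Replace the part of $R$ between $c$ and $d$ by the chord $cd$, and add $ab$. The result is an even cycle that misses the interior of $R'$. By \eqref{eq:N}, this interior, which is nonempty, has no neighbor in $K$. As no chord crosses $ab$, the set $\{a,b\}$ separates it from $c$. This contradicts $3$-connectivity.
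\end{proof}

\subsection{Coherent $3$-connected graphs}

A cycle $C$ is \emph{nonseparating} if $G-V(C)$ is connected. Tutte \cite{T63} proved that the induced nonseparating cycles of a $3$-connected graph generate its cycle space over $\ZZ_2$. If the graph is not bipartite, one of these cycles must be odd. The idea of using such a cycle to study cycle lengths appears in the work of Bondy and Vince \cite{BV98}.

\begin{thm}\label{thm:class}
The coherent nonbipartite $3$-connected graphs are $K_4$ and the Petersen graph.
\end{thm}
\begin{proof}
The odd cycles of $K_4$ have length $3$, and those of the Petersen graph have length $5$ or $9$. Both graphs are therefore coherent, with all edge labels equal to $1$.

Conversely, let $G$ be coherent, nonbipartite, and $3$-connected. Let $C$ be an induced nonseparating odd cycle and put $H=G-V(C)$. Then $H$ is connected and every vertex of $C$ has a neighbor in $H$. By Lemma \ref{lem:even}, $H$ has no even cycle. A $2$-connected graph that is not a cycle contains three internally disjoint paths with the same ends, and hence an even cycle. So either $H=K_1$, or each block of $H$ is an edge or an odd cycle.

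We claim that
\begin{equation}\label{eq:tri}
\text{if a vertex of $H$ has two neighbors on $C$, then $|C|=3$.}
\end{equation}
Suppose that $y\in V(H)$ has neighbors $x,x'$ on $C$ and that $|C|\ge5$. On the longer arc from $x$ to $x'$, let $x''$ be the vertex two steps from $x$. Then $x,x',x''$ are distinct and do not form an odd triple. But the edges $yx$ and $yx'$, together with a path from $y$ through $H$ to $x''$, form a fan with at least two odd legs. This contradicts Lemma \ref{lem:fan} and proves \eqref{eq:tri}.

Suppose that a vertex $y$ of $H$ has exactly one neighbor $y'$ in $H$. Then $y$ has at least two neighbors on $C$, so $C$ is a triangle. Take a fan from $y'$ to $C$. A leg through $y$ must have the form $y'yx$ with $x\in V(C)$. If no leg passes through $y$, we may replace the leg ending at a neighbor $x$ of $y$ by $y'yx$. In either case one leg is $y'yx$, and the other two are odd by Lemma \ref{lem:fan}. Let $x'\ne x$ be another neighbor of $y$ on $C$. The leg ending at $x'$ and the path $y'yx'$ form an odd cycle that meets $C$ only in $x'$. The edge $yx$ now contradicts Lemma \ref{lem:two}(b). Hence $H$ has no vertex of degree $1$.

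Suppose that $H$ has a cut vertex. Then it has two end blocks $D$ and $D'$, and both are odd cycles. Let $b$ be the cut vertex of $H$ in $D$, and let $y$ be a vertex of $D'$ that is not a cut vertex of $H$. Since $y$ has degree $2$ in $H$, it has a neighbor $x$ on $C$. By going around $D'$ in either direction, we find paths in $H$ from $b$ to $y$ of both parities that meet $D$ only in $b$. Adding $yx$ turns them into $C$--$D$ paths. Since $\{b,x\}$ is not a cut set, some edge joins $D-b$ to $C-x$. This edge is disjoint from both paths, contrary to Lemma \ref{lem:two}(a).

Therefore $H$ is $K_1$ or an odd cycle. If $H=K_1$, then $G=K_4$ by \eqref{eq:tri}. Assume that $H$ is an odd cycle $D$. Then $D$ is also induced and nonseparating, so \eqref{eq:tri} holds with the roles of $C$ and $D$ exchanged. There are three disjoint edges between $C$ and $D$. Let $x_iy_i$, $i=1,2,3$, be any three such edges, with $x_i$ on $C$. Extend two of them along $D$ to obtain a fan from $y_1$ to $C$. This fan has at least two odd legs exactly when one of the two arcs of $D$ that it uses is even. By Lemma \ref{lem:fan},
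\begin{equation}\label{eq:swap}
\text{$\{x_1,x_2,x_3\}$ is an odd triple of $C$ if and only if $\{y_1,y_2,y_3\}$ is not an odd triple of $D$.}
\end{equation}
In particular, $C$ and $D$ are not both triangles; say $|D|\ge5$. Then each vertex of $C$ has exactly one neighbor on $D$, and each vertex of $D$ has at least one on $C$. Thus $|C|\ge|D|\ge5$. By \eqref{eq:tri}, the edges between $C$ and $D$ form a perfect matching, and $|C|=|D|=2m+1$ for some $m$.

Of the $\binom{2m}{2}$ ways to write $2m+1$ as an ordered sum of three positive integers, $\binom{m+1}{2}$ have all parts odd. The proportion of odd triples on each cycle is therefore $(m+1)/(4m-2)$. By \eqref{eq:swap} it equals $1/2$, so $m=2$. On a pentagon, a triple is odd exactly when the other two vertices are adjacent. Hence the matching takes adjacent pairs of $C$ to nonadjacent pairs of $D$, and $G$ is the Petersen graph.
\end{proof}

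\section{Bounds for the signature}\label{ssig}

\subsection{Matrices with no optimistic cycle}

\begin{thm}\label{thm:main}
Let $A$ be a real symmetric matrix whose diagonal entries are nonpositive. If $\G(A)$ has no optimistic cycle, then $\sig(A)\le0$.
\end{thm}
\begin{proof}
Let $A$ be a counterexample of least order $n$, and put $G=\G(A)$. By Remark \ref{facts}(e), we may assume that $A$ has zero diagonal. Then $G$ is not bipartite, so $n\ge3$. All odd cycles of $G$ have label $3$, so $G$ is coherent. We show that $n$ is odd and $G$ is $3$-connected, which contradicts Theorem \ref{thm:class}.

\medskip\noindent\emph{Step 1: $n$ is odd.}
Every proper principal submatrix of $A$ has signature at most $0$. By Remark \ref{facts}(b) and (d), $A$ is nonsingular, $\sig(A)=1$, and $\sig(A(v))=0$ for every $v$. Thus $n=2k+1$ and $A$ has inertia $(k+1,0,k)$. Since $n_+(A(v))\ge k$, each $A(v)$ has inertia $(k,0,k)$.

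\medskip\noindent\emph{Step 2: $G$ is $2$-connected.}
Otherwise there is a vertex $v$ such that $A(v)=A[X]\oplus A[Y]$ with $X$ and $Y$ nonempty. Both summands are nonsingular. Their signatures are nonpositive and add up to $0$, so both are $0$. Let $\ba_X$ and $\ba_Y$ be the parts of column $v$ indexed by $X$ and $Y$. By Lemma \ref{lem:step},
\[0<\frac{\det A}{\det A(v)}=-\ba_X^TA[X]^{-1}\ba_X-\ba_Y^TA[Y]^{-1}\ba_Y
=\frac{\det A[X\cup\{v\}]}{\det A[X]}+\frac{\det A[Y\cup\{v\}]}{\det A[Y]}.\]
One of the last two quotients is positive. By Lemma \ref{lem:step} again, a proper principal submatrix has signature $1$, a contradiction.

\medskip\noindent\emph{Step 3: $G$ has minimum degree at least $3$.}
By Step 2, it suffices to exclude a vertex $y$ with exactly two neighbors $u$ and $v$. By Remark \ref{scaling}, we may assume that $a_{yu}=1$ and $a_{yv}=-1$, so that the path $uyv$ has label $0$. Let $B$ be the matrix of order $n-2$ obtained by deleting $y$ and merging $u$ and $v$ into one index $w$, with
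\[b_{ww}=2a_{uv},\qquad b_{wi}=b_{iw}=a_{ui}+a_{vi},\qquad b_{ij}=a_{ij}\qquad(i,j\notin\{u,v,y\}).\]
Substitute $x_v=x_w$ and $x_u=x_w+z$ in the quadratic form of $A$. It becomes the quadratic form of $B$ plus $2z(x_y+L)$, where $L$ is a linear form not involving $x_y$. Taking $x_y+L$ as a new variable shows that $\sig(B)=\sig(A)=1$.

If $a_{uv}>0$, then the triangle $uyv$ is optimistic. Hence $b_{ww}\le0$. A cycle of $\G(B)$ that avoids $w$ is a cycle of $G$ with the same label. Consider a cycle through $w$, with edges $wi$ and $wj$. Choose $p,q\in\{u,v\}$ so that $a_{pi}$ has the sign of $b_{wi}$ and $a_{qj}$ has the sign of $b_{wj}$. Replace $w$ by $p$ if $p=q$, and by the path $pyq$ otherwise. This again gives a cycle of $G$ with the same label. So $\G(B)$ has no optimistic cycle, and $B$ is a smaller counterexample, a contradiction.

\medskip\noindent\emph{Step 4: $G$ is $3$-connected.}
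By Steps 1 and 3, $n\ge5$. Suppose that $V(G)\setminus\{u,v\}$ splits into nonempty sets $X$ and $Y$ with no edge between them. As $|X|+|Y|=2k-1$, we may take $|X|$ even and $|Y|$ odd. By Step 3, $|Y|\ge3$. Interlacing and minimality give
\[k-1\le n_+(A[X])+n_+(A[Y])\le\frac{|X|}2+\frac{|Y|-1}2=k-1.\]
Thus $n_+(A[X])=|X|/2$. Since $\sig(A[X])\le0$, the matrix $A[X]$ is nonsingular with signature $0$. Let
\[M=A[X\cup\{u,v\}]/X=\begin{bmatrix}a&b\\ b&c\end{bmatrix}.\]
We have $\sgn a=\sig(A[X\cup\{u\}])\le0$, and likewise $c\le0$.

The matrix $A/X$ is obtained from $A[Y\cup\{u,v\}]$ by replacing the block indexed by $\{u,v\}$ with $M$. It has nonpositive diagonal, and it has signature $1$ by Remark \ref{facts}(c). By minimality its graph has an optimistic cycle. This cycle must use the edge $uv$, since the entries on all other edges come from $A$. So $b\ne0$. After changing the signs of row and column $v$ of $A$ if necessary, we may assume that $b>0$. The rest of the cycle is then a path $P$ of $G$ from $u$ to $v$, with interior in $Y$ and with $\varphi(P)=0$.

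For real numbers $p,q>0$, form a symmetric matrix $B$ by adjoining to $A[X\cup\{u,v\}]$ a new index $y$, with $b_{yu}=q$, $b_{yv}=-p$, and all other entries in row $y$ equal to $0$. The path $uyv$ has label $0$. Replacing it by $P$ turns any cycle of $\G(B)$ through $y$ into a cycle of $G$ with the same label. So $\G(B)$ has no optimistic cycle. Since $|Y|\ge3$, the order of $B$ is less than $n$, and hence $\sig(B/X)=\sig(B)\le0$. Now
\[B/X=\begin{bmatrix}a&b&q\\ b&c&-p\\ q&-p&0\end{bmatrix},\qquad \det(B/X)=-(ap^2+2bpq+cq^2).\]
The principal submatrix indexed by $\{u,y\}$ has determinant $-q^2$ and signature $0$. Lemma \ref{lem:step} therefore gives
\[ap^2+2bpq+cq^2\le0\qquad\text{for all }p,q>0.\]
The same inequality follows for $p,q<0$, and it holds for $pq\le0$ because $a,c\le0<b$. Thus $M\preceq0$.

Let $A'$ be obtained from $A/X$ by replacing the block $M$ with zero. Then $A/X\preceq A'$, so $\sig(A')\ge1$. But $A'$ has zero diagonal, and each of its nonzero entries equals the corresponding entry of $A$. So $A'$ is a smaller counterexample. This contradiction completes Step 4 and the proof.
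\end{proof}

\begin{rem}
The condition on cycles cannot be weakened if the conclusion is to hold for all matrices with a given sign pattern and all their principal submatrices. Indeed, suppose that $C$ is an optimistic cycle. Multiply every entry that does not belong to an edge of $C$ by a small positive number. By Proposition \ref{prop:cycle} and the nonsingularity of the matrix of an odd cycle, the principal submatrix on $V(C)$ then has signature~$1$.
\end{rem}

\subsection{The Ma--Yang--Li conjecture}

Let $\tau_+(A)$ and $\tau_-(A)$ be the least numbers of vertices that meet all optimistic cycles and all pessimistic cycles of $\G(A)$, respectively.

\begin{thm}\label{thm:tau}
Every real symmetric matrix $A$ with zero diagonal satisfies
\[-\tau_-(A)\le\sig(A)\le\tau_+(A).\]
\end{thm}
\begin{proof}
Delete $\tau_+(A)$ vertices that meet all optimistic cycles. The remaining principal submatrix has signature at most $0$ by Theorem \ref{thm:main}, and each deletion changes the signature by at most $1$. This gives the upper bound. The lower bound is the upper bound for $-A$.
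\end{proof}

\begin{cor}\label{cor:MYL}
Every graph $G$ satisfies
\[-c_3(G)\le-\tau_3(G)\le\sig(G)\le\tau_5(G)\le c_5(G).\]
If $\sig(G)=c_5(G)$, then the cycles of length $1$ modulo $4$ are pairwise disjoint. If $\sig(G)=-c_3(G)$, then the cycles of length $3$ modulo $4$ are pairwise disjoint.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:tau} to $\A(G)$. Any $c$ cycles can be met by at most $c$ vertices, and by at most $c-1$ vertices if two of them intersect.
\end{proof}

\begin{ex}
Take $t$ disjoint pentagons, join one vertex of each to a new vertex $v$, and attach a leaf $u$ to $v$. The submatrix indexed by $\{u,v\}$ has signature $0$, and its Schur complement is the adjacency matrix of the $t$ pentagons. This connected graph therefore has signature $t=c_5$. With triangles in place of pentagons, the signature is $-t=-c_3$.

The inner bounds in Corollary \ref{cor:MYL} can be tight when the outer ones are far from it. For $n\ge3$ we have $\sig(K_n)=2-n=-\tau_3(K_n)$, whereas $c_3(K_n)\ge\binom n3$.
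\end{ex}

\section{Matchings and energies}\label{sapp}

\subsection{Inertia and the matching number}

Let $\nu(G)$ be the matching number of $G$, and let $\beta(G)$ be the dimension of its cycle space. Fan and Wang \cite{FW17} proved that $n_+(G)$ and $n_-(G)$ are both at most $\nu(G)+\beta(G)$. Deleting one end of each edge outside a maximal spanning forest destroys all cycles, so $\tau_3(G),\tau_5(G)\le\beta(G)$. The next result therefore sharpens their upper bound.

\begin{cor}
Every graph $G$ satisfies $n_+(G)\le\nu(G)+\tau_5(G)$ and $n_-(G)\le\nu(G)+\tau_3(G)$.
\end{cor}
\begin{proof}
For the first inequality, interlacing reduces the problem to the case $\tau_5(G)=0$. By the Tutte--Berge formula \cite{B58}, there is a vertex set $U$ such that
\[\nu(G)=|U|+\sum_H\lfloor |V(H)|/2\rfloor,\]
where $H$ runs over the components of $G-U$. Theorem \ref{thm:main} gives $n_+(H)\le\lfloor|V(H)|/2\rfloor$ for each $H$. By interlacing, $n_+(G)\le|U|+\sum_Hn_+(H)\le\nu(G)$. The same argument for $-\A(G)$ gives the second inequality.
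\end{proof}

\subsection{Positive and negative $p$-energies}

For a real symmetric matrix $A$ with eigenvalues $\lambda_1,\dots,\lambda_n$, define
\[\Theta_A(t)=\sum_{j=1}^n\arctan(t\lambda_j),\qquad t>0.\]
This function tends to $\frac\pi2\sig(A)$ as $t\to\infty$. The signatures of the principal submatrices control it for every~$t$.

\begin{lem}\label{lem:phase}
For every $t>0$ we have $\Theta_A(t)\le\frac\pi2\max_X\sig(A[X])$, where $X$ runs over all sets of indices, including the empty set.
\end{lem}
\begin{proof}
For all sufficiently small $\varepsilon>0$, every principal submatrix of $A-\varepsilon I$ is nonsingular. By Remark \ref{facts}(e) and the continuity of eigenvalues, we may therefore assume that $A$ itself has this property. For $z\in[0,1]^n$, put $Z=\diag(z_1,\dots,z_n)$ and
\[f(z)=\det(I-Z+\mathrm{i}ZA).\]

We first check that $f$ has no zero. Suppose that $(I-Z+\mathrm{i}ZA)\bx=0$. Then $x_v=0$ whenever $z_v=0$. Multiplying the other equations by $\overline{x_v}/z_v$ and adding gives
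\[\sum_{v:\,z_v>0}\frac{1-z_v}{z_v}|x_v|^2+\mathrm{i}\,\bx^*A\bx=0.\]
Taking real parts shows that $\bx$ is supported on $X=\{v:z_v=1\}$. Its restriction to $X$ lies in the kernel of $A[X]$, so $\bx=0$.

Since the cube is simply connected and $f(0)=1$, there is a continuous argument $\alpha(z)$ of $f(z)$ with $\alpha(0)=0$. The function $f$ is affine in each variable, and the argument is monotone along a line segment that avoids $0$. Thus $\alpha$ is monotone in each variable when the others are fixed, and it attains its maximum at a vertex of the cube.

Let $z$ equal $s\in(0,1)$ on a set $X$ and $0$ elsewhere. Then $f(z)=\det((1-s)I+\mathrm{i}sA[X])$, so by continuity $\alpha(z)=\Theta_{A[X]}(s/(1-s))$. Letting $s\to1$ shows that the values of $\alpha$ at the vertices are the numbers $\frac\pi2\sig(A[X])$. Taking $X$ to be the set of all indices and $s=t/(1+t)$ shows that $\Theta_A(t)$ is a value of $\alpha$.
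\end{proof}

For $p>0$, the \emph{positive} and \emph{negative $p$-energies} of a graph $G$ are
\[\E_p^+(G)=\sum_{\lambda_j>0}\lambda_j^p\qquad\text{and}\qquad\E_p^-(G)=\sum_{\lambda_j<0}|\lambda_j|^p,\]
where the $\lambda_j$ are its adjacency eigenvalues. The case of the next theorem in which $p=2$ and $G$ is unicyclic was conjectured by Akbari, Kumar, Mohar, Pragada, and Zhang, and was proved in \cite{NZ26}.

\begin{thm}\label{thm:energy}
Let $G$ be a nonbipartite graph with $m$ edges. If every odd cycle of $G$ has length $3$ modulo $4$, then
\[\E_p^+(G)<\E_p^-(G)\quad\text{for }0<p<1,\qquad \E_p^+(G)>\E_p^-(G)\quad\text{for }1<p<3,\]
and in particular $\E_2^+(G)>m>\E_2^-(G)$. If every odd cycle has length $1$ modulo $4$, then all these inequalities for the energies are reversed.
\end{thm}
\begin{proof}
Let $A=\A(G)$ in the first case and $A=-\A(G)$ in the second. Then $\G(A)$ has no optimistic cycle. By Theorem \ref{thm:main} and Lemma \ref{lem:phase}, $\Theta_A(t)\le0$ for all $t>0$. For odd $\ell$, the coefficient of $t^\ell$ in the Taylor series of $\Theta_A$ at $0$ is $\pm\tr(A^\ell)/\ell$. It is nonzero when $\ell$ is the length of an odd cycle of $G$, so $\Theta_A$ is not identically zero.

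We use integral formulas of Coulson type. Rescaling $t$ shows that there are constants $\kappa_p>0$ such that, for every real $\lambda$,
\[\sgn(\lambda)|\lambda|^p=
\begin{cases}
\displaystyle\kappa_p\int_0^\infty\frac{\arctan(t\lambda)}{t^{p+1}}\,dt&\text{if }0<p<1,\\[3ex]
\displaystyle\kappa_p\int_0^\infty\frac{t\lambda-\arctan(t\lambda)}{t^{p+1}}\,dt&\text{if }1<p<3.
\end{cases}\]
Sum over the eigenvalues of $A$ and use $\tr A=0$. For $0<p<1$ the sum is $\kappa_p\int_0^\infty\Theta_A(t)t^{-p-1}dt<0$, and for $1<p<3$ it is $-\kappa_p\int_0^\infty\Theta_A(t)t^{-p-1}dt>0$. This sum equals $\E_p^+(G)-\E_p^-(G)$ in the first case and its negative in the second. The statement for $p=2$ follows because $\E_2^+(G)+\E_2^-(G)=2m$.
\end{proof}

\end{document}
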